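\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\bv}{\mathbf v}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\Loc}{\mathrm{Loc}}

\begin{document}

\title[The transport transition for multi-particle Anderson models]
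{A short proof of the characterization of the metal-insulator transport
transition for multi-particle Anderson models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Klein, Nguyen and Rojas-Molina showed that, at the bottom of the spectrum of
the two-particle Anderson model, three properties single out the same interval
of energies: trivial transport, strong dynamical localization, and the starting
condition of the multiscale analysis. We give a short, self-contained proof of
this theorem. Four multiscale analyses are replaced by one inequality, which
squares a fractional moment each time the scale is doubled, and which needs only
independence and the Wegner estimate. The proof works for any number of
particles if localization is measured in the Hausdorff pseudo-distance.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A random potential can stop a quantum particle from spreading, and it can do the
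same to a fixed number of particles with a short-range interaction. For the
multi-particle Anderson model this was proved by Chulaevsky and Suhov \cite{CS2}
with a multiscale analysis (MSA), and by Aizenman and Warzel \cite{AW} with
fractional moments. One may ask whether such methods reach every energy at which
transport is absent. For one particle, Germinet and Klein \cite{GK2} showed that
they do: slow spreading of wave packets implies the starting condition of the
MSA, and hence dynamical localization. Klein, Nguyen and Rojas-Molina \cite{KNR}
obtained the corresponding theorem for two particles at the bottom of the
spectrum. Most of their work goes into adapting the bootstrap MSA of
\cite{GK1,KlN}, a chain of four inductions on scales, to symmetrized boxes.

In this paper we prove their theorem with a single induction on scales. Let
$\tau$ be the largest value that a normalized solution of $H\psi=E\psi$ in a box
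can take near the center. For boxes centered on the diagonal, linear algebra
gives
\[
\tau(\text{radius }2r)\lesssim \|G\|\;\tau(\text{radius }r)\;\tau'(\text{radius }r),
\]
up to a polynomial factor and a term that involves fewer particles. The last two
factors are independent, while the finite-volume resolvent $G$ is correlated
with both. We remove $G$ by H\"older's inequality and the Wegner estimate. The
price is that a moment of order $1/q$ at one scale controls only the moment of
order $1/(q+2)$ at the next. Since the scale doubles, $q$ grows only like
$\log r$, and we obtain exponential decay outside an event of probability
$e^{-cr/\log r}$. Taking $q$ proportional to $\log r$ from the start also
accommodates the weak starting condition of the bootstrap MSA. No bad boxes are
counted and no variables are resampled.

The remaining steps become shorter too. The Cauchy--Schwarz inequality in time
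turns slow transport into a resolvent bound at a fixed energy, with no averaging
over energies. Markov's inequality for polynomials turns fixed-energy bounds
into bounds on energy intervals. The induction uses only boxes centered on the
diagonal, where the various distances between configurations agree. Thus the
geometry of symmetrized boxes disappears, and with it the restriction to two
particles.

Several ingredients are borrowed. The closest earlier argument is that of
\cite{AW} (see \cite{C2} for an exposition). From it we take the doubling of
scales, the distinction between clustered and split configurations, and the idea
of anchoring a cluster at one of its particles. There the order of the moment is
fixed, and the decoupling rests on conditional a priori bounds for the Green
function. Estimating a Green function from both ends goes back to Spencer
\cite{Sp}, and H\"older's inequality is used in \cite{ASFH} to pass from
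probabilities to moments. Chulaevsky \cite{C3} merged stages of the one-particle
bootstrap into one adaptive algorithm, which yields subexponential decay. The
passage from fixed energies to energy intervals by means of a Wegner estimate is
due to Elgart, Tautenhahn and Veseli\'c \cite{ETV} and, for several particles,
to Chulaevsky \cite{C1}. Section~\ref{S:transport} keeps the outline of
\cite{GK2}, and Proposition~\ref{P:dyn} is a finite-volume form of an argument
of \cite{GK1}, as in \cite{C1}. What we have not seen elsewhere is the recursion
for $\tau$ with moments of decreasing order. Apart from textbook analysis
(notably theorems of Jackson, Markov and Rellich, recalled where they are used),
everything is proved below.

Section~\ref{S:main} contains the definitions and the results.
Section~\ref{S:transport} derives the starting condition from slow transport,
and Section~\ref{S:MSA} carries out the multiscale analysis. In
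Section~\ref{S:dyn} we obtain dynamical localization and close the circle of
implications. The Wegner estimates are proved in Appendix~\ref{A:W}.

\section{Main definitions and results}\label{S:main}

\begin{definition}
The $n$-particle Anderson model is the operator
\[
H=H^{(n)}_\omega=-\Delta+\sum_{i=1}^n\omega_{x_i}+\sum_{i<j}\widetilde U(x_i-x_j)
\quad\text{on }\ell^2(\Z^{nd}).
\]
Here $\x=(x_1,\dots,x_n)$ is a configuration of $n$ particles in $\Z^d$, and
$-\Delta\psi(\x)$ is the sum of $\psi(\x)-\psi(\y)$ over the nearest neighbors
$\y$ of $\x$. The $\omega_u$, $u\in\Z^d$, are independent, with a common bounded
density $\rho$ supported in $[0,M_+]$. The function $\widetilde U\ge0$ is even
and has finite support.
\end{definition}

We fix $K$ such that $0\le H\le K$. Constants $C,c>0$ may depend on the model
and on fixed parameters, but not on scales or centers. Our notation is as
follows.

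\begin{enumerate}[(i)]
\item $|\cdot|$ is the maximum norm and $\diam\x=\max_{i,j}|x_i-x_j|$. We write
$Q_r(\ba)=\{\y\in\Z^{nd}:|\y-\ba|\le r\}$ for $\ba\in\R^{nd}$, and
$\bar a=(a,\dots,a)$ for $a\in\R^d$.

\item We use three pseudo-distances $\dist_\sharp$, $\sharp\in\{\infty,S,H\}$.
The first is $\dist_\infty(\ba,\bb)=|\ba-\bb|$. The symmetrized distance
$\dist_S(\ba,\bb)$ is the minimum of $|\pi(\ba)-\bb|$ over the permutations
$\pi$ of the particles. Finally, $\dist_H(\ba,\bb)$ is the Hausdorff distance
between the sets $\{a_1,\dots,a_n\}$ and $\{b_1,\dots,b_n\}$. We have
$\dist_H\le\dist_S\le\dist_\infty$. If $n\le2$ then $\dist_H=\dist_S$, because a
bipartite graph on $2+2$ vertices with no isolated vertex has a perfect matching.

\item For finite $B\subset\Z^{nd}$, $\partial_-B$ and $\partial_+B$ are the
endpoints inside and outside $B$ of the edges that leave $B$, and
$\partial B=\partial_-B\cup\partial_+B$. The restriction of $\chi_BH\chi_B$ to
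$\ell^2(B)$ is $H_B$. The resolvent $G_B(z)=(H_B-z)^{-1}$ has the symmetric
kernel $G_B(\x,\y;z)$. Functions on $B$ are extended by zero.

\item The box of side $L$ centered at $\ba\in\R^{nd}$ is
\[
\La=\La^{(n)}_{\sharp;L}(\ba)=\{\y\in\Z^{nd}:\dist_\sharp(\y,\ba)\le L/2\},
\]
and its \emph{core} is $\La^{(n)}_{\sharp;L/3}(\ba)$. Note that
$|\La|\le CL^{nd}$ and that, for $L\ge12$,
\begin{equation}\label{core}
|\x-\bv|\ge\dist_\sharp(\x,\bv)>L/4
\quad\text{if $\x$ is in the core and }\bv\notin\La\setminus\partial_-\La .
\end{equation}
For $\ba=\bar a$ all three boxes equal $Q_{L/2}(\bar a)$, and we write
$\La_L(\bar a)$.
\end{enumerate}

Let $C^\infty_{c,+}(I)$ denote the nonnegative smooth functions with compact
support in the open interval $I$, and let $\langle s\rangle=\sqrt{1+s^2}$. For
$g\in C^\infty_{c,+}(\R)$, the moments of a wave packet and their time averages
are
\begin{align*}
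M^{(n,\sharp)}_\omega(p,g,t,\y)&=\sum_{\x}\langle\dist_\sharp(\x,\y)\rangle^p\,
\bigl|\langle\delta_\x,e^{-itH}g(H)\delta_\y\rangle\bigr|^2,\\
\cM^{(n,\sharp)}(p,g,T)&=\sup_{\y}\frac2T\int_0^\infty e^{-2t/T}\,
\E M^{(n,\sharp)}_\omega(p,g,t,\y)\,dt .
\end{align*}
The lower transport exponents are
\[
\beta_{n,\sharp}(p,g)=\liminf_{T\to\infty}\frac{\log\cM^{(n,\sharp)}(p,g,T)}{p\log T},
\qquad
\beta_{n,\sharp}(E)=\sup_{p>0}\,\inf_{I\ni E}\,\sup_{g\in C^\infty_{c,+}(I)}
\beta_{n,\sharp}(p,g),
\]
where $\beta_{n,\sharp}(p,g)=0$ if $g(H)=0$ almost surely. They are nonnegative,
since $\cM^{(n,\sharp)}(p,g,T)\ge\sup_\y\E\|g(H)\delta_\y\|^2$.

\begin{definition}
The region of trivial transport is
$\Sigma^{(n,\sharp)}_{\rm TT}=\{E:\beta_{n,\sharp}(E)=0\}$. The strong insulator
region $\Sigma^{(n)}_{\rm SI}$ is the union of the open intervals $I$ on which
strong dynamical localization holds, that is,
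\begin{equation}\label{SI}
\sup_\y\E\sup_tM^{(n,H)}_\omega(p,g,t,\y)<\infty
\quad\text{for all }p\ge0,\ g\in C^\infty_{c,+}(I).
\end{equation}
\end{definition}

\begin{definition}
For a box $\La$ of side $L$, let
\[
\Gamma_\La(E)=\max\{|G_\La(\x,\bv;E)|:\x\text{ in the core of }\La,\ \bv\in\partial_-\La\},
\]
with $\Gamma_\La(E)=\infty$ if $E\in\sigma(H_\La)$. The box is
\emph{$(\theta,E)$-suitable} if $\Gamma_\La(E)\le L^{-\theta}$, and
\emph{$(m,E)$-regular} if $\Gamma_\La(E)\le e^{-mL/2}$.
\end{definition}

\begin{theorem}\label{T:transport}
Let $n\ge1$ and $\sharp\in\{\infty,S,H\}$, and let $g\in C^\infty_{c,+}(\R)$
equal $1$ on an open interval $I$. Suppose that $\theta>0$, $\alpha\ge0$,
$p>(\theta+2nd)\alpha+4\theta+7nd$, and
\begin{equation}\label{slow}
\liminf_{T\to\infty}T^{-\alpha}\cM^{(n,\sharp)}(p,g,T)<\infty .
\end{equation}
Then there are scales $L_k\uparrow\infty$ such that, for every compact
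$I'\subset I$,
\[
\lim_{k\to\infty}\,\sup_{E\in I'}\,\sup_{\ba\in\R^{nd}}
\P\{\La^{(n)}_{\sharp;L_k}(\ba)\text{ is not $(\theta,E)$-suitable}\}=0 .
\]
\end{theorem}

\begin{theorem}[Multiscale analysis]\label{T:MSA}
Let $N\ge1$, $\theta\ge8Nd$, $p_0=2^{-28d}$ and $E^{(1)}>\dots>E^{(N)}>0$. There
is a scale $\cL$, depending on these data and on the model, with the following
property. Suppose that for some $L_0\ge\cL$ and $n=1,\dots,N$,
\begin{equation}\label{start}
\sup_{\ba\in\R^{nd}}\P\{\La^{(n)}_{H;L_0}(\ba)\text{ is not $(\theta,E)$-suitable}\}
\le p_0\quad\text{for all }E\le E^{(n)}.
\end{equation}
Then there is $m>0$ such that, for $n\le N$, all large $L$, all
$E_0\le E^{(n)}$, and all $\ba,\bb\in\R^{nd}$ with $\dist_H(\ba,\bb)>L$,
\begin{equation}\label{twobox}
\P\left\{\begin{gathered}\text{for some $E\in[E_0-1,E_0]$, neither }
\La^{(n)}_{H;L}(\ba)\\ \text{nor }\La^{(n)}_{H;L}(\bb)\text{ is $(m,E)$-regular}
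\end{gathered}\right\}\le e^{-mL/\log L}.
\end{equation}
\end{theorem}

Fix $N$ and $\theta\ge 8Nd$. Let $E_{\rm MSA}$ be the supremum of the energies
$E^{(N)}>0$ for which one can find $E^{(1)}>\dots>E^{(N)}$ and $L_0\ge\cL$ such
that \eqref{start} holds for all $n\le N$, and set
$\Sigma^{(N)}_{\rm MSA}=(-\infty,E_{\rm MSA})$. Let
$\widetilde\Sigma^{(N)}_{\rm SI}=(-\infty,E_{\rm SI})$ and
$\widetilde\Sigma^{(N,\sharp)}_{\rm TT}=(-\infty,E_{\rm TT})$ be the largest
intervals of this form contained in $\bigcap_{n\le N}\Sigma^{(n)}_{\rm SI}$ and
in $\bigcap_{n\le N}\Sigma^{(n,\sharp)}_{\rm TT}$, respectively. The main result
is the following characterization.

\begin{theorem}\label{T:main}
For every $N\ge1$ and $\sharp\in\{\infty,S,H\}$,
\[
\Sigma^{(N)}_{\rm MSA}=\widetilde\Sigma^{(N)}_{\rm SI}
=\widetilde\Sigma^{(N,\sharp)}_{\rm TT}.
\]
\end{theorem}

\begin{remark}\label{R:compare}
For $N=2$ the Hausdorff and symmetrized distances agree, and
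Theorem~\ref{T:main} is \cite[Theorems 2.11 and 2.12]{KNR}.
Theorem~\ref{T:transport} contains \cite[Theorem 2.8]{KNR}, and \eqref{twobox}
improves on the bounds $e^{-L^\zeta}$, $\zeta<1$, of \cite[Theorem 2.9]{KNR}.

There is one difference. Our scales and decay rates depend on the model through
the decay rates for fewer particles, whereas \cite[Theorem 2.9]{KNR} displays a
dependence on $\rho$ through $\|\rho\|_\infty$ only. We do not claim that
uniformity, and it plays no role in Theorem~\ref{T:main}. Indeed, our proof of
that theorem applies to $\Sigma^{(N)}_{\rm MSA}$ defined with \emph{any}
constants $\theta$, $p_0>0$, $\cL$ for which \eqref{start} implies the
hypothesis of Proposition~\ref{P:dyn} near each $E<E^{(n)}$. This includes the
constants of \cite{KNR}.
\end{remark}

\section{Proof of Theorem \ref{T:transport}}\label{S:transport}

By Jackson's theorem \cite[Chapter 4]{Ch}, a function $h\in C^j[0,K]$ is within
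$C_jr^{-j}\|h\|_{C^j}$ of a polynomial $P$ of degree at most $r$, for every
$r\ge1$. Since $P(H)\delta_\x$ is supported in $Q_r(\x)$,
\begin{equation}\label{jackson}
\|(1-\chi_{Q_r(\x)})h(H)\delta_\x\|\le C_jr^{-j}\|h\|_{C^j}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:transport}]
Let $\La$ be a $\sharp$-box of side $L\ge12$, and let $E\in I'$, $T\ge1$ and
$z=E+2i/T$. Put $R=\|G_\La(E)\|$, so that $\|G_\La(z)\|\le R$ and
$\|G_\La(E)-G_\La(z)\|\le2R^2/T$. For $\x$ in the core let
$\phi_\x=(H-z)^{-1}\delta_\x$. Then
$(H_\La-z)\chi_\La\phi_\x=\delta_\x+\xi$ with
$\|\xi\|\le2nd\|\chi_{\partial\La}\phi_\x\|$, so
$G_\La(z)\delta_\x=\chi_\La\phi_\x-G_\La(z)\xi$. Therefore
\begin{equation}\label{GammaY}
\Gamma_\La(E)\le\frac{2R^2}{T}+(1+2ndR)\,Y,\quad\text{where}\quad
Y^2=\sum_{\x\text{ in the core}}\|\chi_{\partial\La}\phi_\x\|^2 .
\end{equation}

To estimate $Y$, set $h(\lambda)=(1-g(\lambda))/(\lambda-z)$ and write
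\[
\phi_\x=h(H)\delta_\x+i\int_0^\infty e^{itz}\,e^{-itH}g(H)\delta_\x\,dt .
\]
The derivatives of $h$ are bounded uniformly in $E\in I'$ and $T$, because $g=1$
near $I'$. We apply \eqref{jackson} to the first term and the Cauchy--Schwarz
inequality to the second, noting that $|e^{itz}|=e^{-2t/T}$. In view of
\eqref{core}, this gives
\[
\E\|\chi_{\partial\La}\phi_\x\|^2\le
CL^{-p}\bigl(1+T^2\cM^{(n,\sharp)}(p,g,T)\bigr).
\]
By \eqref{slow}, $\E Y^2\le CL^{nd-p}T^{2+\alpha}$ along a sequence
$T=T_k\uparrow\infty$.

Let $\eps>0$, and define $L=L_k$ by $T_k=L_k^{\theta+2nd+3\eps}$. If $L$ is
large, $R\le L^{nd+\eps}$ and $Y\le L^{-\theta-nd-2\eps}$, then $\La$ is
$(\theta,E)$-suitable by \eqref{GammaY}. By the Wegner estimate \eqref{W1} and
Chebyshev's inequality, one of the bounds on $R$ and $Y$ fails with probability
at most
\[
CL^{-\eps}+CL^{2\theta+3nd+4\eps-p+(2+\alpha)(\theta+2nd+3\eps)} .
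\]
The last exponent is negative for small $\eps$, by the assumption on $p$.
\end{proof}

\section{The multiscale analysis}\label{S:MSA}

\subsection{Preliminaries}

We call a family of random variables $X_r\ge0$, indexed by a scale $r$ and
possibly by other parameters, \emph{negligible} if for some $m>0$
\[
\P\{X_r>e^{-mr}\}\le e^{-mr/\log r}\quad\text{for all large $r$,}
\]
uniformly in the other parameters. This property survives if we replace $r$ by a
comparable scale, multiply by a power of $r$, or take the maximum of polynomially
many members of the family. By \eqref{W1} it also survives multiplication by
$\|G_B(E)\|$, if $|B|$ is bounded by a power of $r$.

\begin{definition}
Let $I\subset\R$. Property $\Loc_n(I)$ says that $\Gamma_\La(E)$, for
$\La=\La^{(n)}_{\sharp;L}(\ba)$, is negligible on the scale $L$, uniformly in
$\sharp$, $\ba\in\R^{nd}$ and $E\in I$.
\end{definition}

For a finite set $B$ and $\x\in B$, define
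\[
\tau(\x,B)=\tau_E(\x,B)=\sup\{|\psi(\x)|:\ \psi\in\ell^2(\Z^{nd}),\ \|\psi\|\le1,\
(H-E)\psi=0\text{ on }B\}.
\]
Thus $\tau\le1$, and $\tau$ is an upper semicontinuous function of the
$\omega_u$ at the sites $u$ occupied by configurations in $B$. The equation on
$B$ involves only the values of $\psi$ on $B^+=B\cup\partial_+B$, so every
solution satisfies
\begin{equation}\label{sol}
|\psi(\x)|\le\tau(\x,B)\|\chi_{B^+}\psi\| .
\end{equation}

\begin{lemma}\label{L:tau}
Let $\x\in B\subset\Omega$, with $\Omega$ finite and $E\notin\sigma(H_\Omega)$.
Write $G_\Omega=G_\Omega(E)$. Then
\begin{align}
\tau(\x,B)&\le4nd\,|B|\max_{\bv\in\partial B\cap\Omega}|G_\Omega(\x,\bv)|,\label{tau1}\\
|G_\Omega(\x,\y)|&\le\|G_\Omega\|\,\tau(\x,B)
&&\text{if }\y\in\Omega\setminus B,\label{tau2}\\
|G_\Omega(\x,\y)|&\le\|G_\Omega\|\,\tau(\x,B)\,\tau(\y,B')
&&\text{if }\y\in B'\subset\Omega\setminus B^+.\label{tau3}
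\end{align}
\end{lemma}

\begin{proof}
If $\psi$ is as in the definition of $\tau$, then $\xi=(H_\Omega-E)\chi_B\psi$ is
supported in $\partial B\cap\Omega$. Each edge that leaves $B$ contributes at
most $2$ to $\|\xi\|_1$. Since $\psi(\x)=(G_\Omega\xi)(\x)$, we get \eqref{tau1}.

Now let $\y\in\Omega\setminus B$ and $\xi=\chi_{B^+}G_\Omega\delta_\y$. The
function $G_\Omega\delta_\y$ is a solution on $B$, so
$|G_\Omega(\x,\y)|\le\tau(\x,B)\|\xi\|$ by \eqref{sol}. This gives \eqref{tau2}.
In the case of \eqref{tau3}, $G_\Omega\xi$ is a solution on $B'$, and hence
$\|\xi\|^2=(G_\Omega\xi)(\y)\le\tau(\y,B')\|G_\Omega\|\|\xi\|$.
\end{proof}

Configurations of large diameter are controlled by systems with fewer particles.

\begin{lemma}\label{L:split}
Assume $\Loc_j((-\infty,E_*])$ for all $j<n$. Then
$\tau_E(\x,Q_{r/(4n)}(\x))$ is negligible, uniformly in $E\le E_*$ and in
$\x\in\Z^{nd}$ with $\diam\x>r$.
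\end{lemma}

\begin{proof}
The particles can be divided into two nonempty groups $\x'$, $\x''$ at distance
at least $r/n$ from each other. Accordingly,
$B=Q_{r/(4n)}(\x)=B'\times B''$. For large $r$ we have
$H_B=H_{B'}\otimes1+1\otimes H_{B''}$, and $H_{B'}$ and $H_{B''}$ are independent.

By \eqref{tau1} with $\Omega=B$, it suffices to show that $|G_B(\x,\bv;E)|$ is
negligible for $\bv\in\partial_-B$. We may assume that $\bv'\in\partial_-B'$. Let
$(\varphi_j)$ be a real orthonormal eigenbasis of $H_{B''}$, with eigenvalues
$\mu_j\ge0$. Then
\[
|G_B(\x,\bv;E)|=\Bigl|\sum_j\varphi_j(\x'')\varphi_j(\bv'')\,
G_{B'}(\x',\bv';E-\mu_j)\Bigr|\le\max_j\Gamma_{B'}(E-\mu_j).
\]
Since $E-\mu_j\le E_*$, conditioning on $H_{B''}$ shows that the right side is
negligible.
\end{proof}

\subsection{The induction on scales}

\begin{proposition}\label{P:scale}
Assume $\Loc_j((-\infty,E_*])$ for all $j<n$ (no assumption if $n=1$). There is a
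scale $\cL_n$ such that $\Loc_n(I)$ holds whenever $I\subset(-\infty,E_*]$ and,
for some $L_0\ge\cL_n$,
\begin{equation}\label{startdiag}
\P\{\La_{L_0}(\bar a)\text{ is not $(8nd,E)$-suitable}\}\le p_0=2^{-28d}
\quad\text{for all }a\in\R^d,\ E\in I.
\end{equation}
\end{proposition}

\begin{proof}
Fix $E\in I$. All bounds below are uniform in $E$, and the requirements that
$L_0$ be large do not depend on $I$. Set
\[
\ell=L_0/12,\qquad r_k=(2^{k+3}-2)\ell,\qquad\text{so that}\quad
r_0=L_0/2,\quad r_{k+1}=2r_k+2\ell .
\]
For $a\in\R^d$ define
\begin{gather*}
A_k(a)=\{\x\in\Z^{nd}:\min_i|x_i-a|\le\ell,\ \diam\x\le r_k/6\}
\subset Q_{r_k/3}(\bar a),\\
B_k(a)=Q_{r_k}(\bar a),\qquad \tau_k(a)=\max_{\x\in A_k(a)}\tau(\x,B_k(a)).
\end{gather*}

\smallskip\noindent\emph{Step 1: doubling the scale.}
Let $\Omega=Q_{2r_{k+1}}(\bar a)$ and
\[
Z_k=\max\{\tau(\bv,Q_{r_k/(24n)}(\bv)):\bv\in\Omega,\ \diam\bv>r_k/6\},
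\]
with $Z_k=0$ if $n=1$. By Lemma~\ref{L:split}, $Z_k$ is negligible on the scale
$r_k$, uniformly in $L_0$. Let $\mathcal S$ be the set of $b\in a+\ell\Z^d$ with
$\bigl||b-a|-r_{k+1}\bigr|\le\ell$. It has fewer than $2^{(k+5)d}$ elements. For
$b\in\mathcal S$ we have $|b-a|\ge2r_k+\ell$, so $\tau_k(a)$ and $\tau_k(b)$ are
independent, and $B_k(b)\subset\Omega\setminus B_k(a)^+$. We claim that almost
surely
\begin{equation}\label{double}
\tau_{k+1}(a)\le4nd\,|\Omega|\,\|G_\Omega\|\,
\max\Bigl\{Z_k,\ \max_{b\in\mathcal S}\tau_k(a)\tau_k(b)\Bigr\}.
\end{equation}

By \eqref{tau1}, we need to bound $|G_\Omega(\x,\bv)|$ for $\x\in A_{k+1}(a)$ and
$\bv\in\partial B_{k+1}(a)$. Note that $|\x-\bv|>r_k$. If $\x$ or $\bv$ has
diameter greater than $r_k/6$, then $|G_\Omega(\x,\bv)|\le\|G_\Omega\|Z_k$ by
\eqref{tau2}. Otherwise $\x\in A_k(a)$. Some particle of $\bv$ satisfies
$\bigl||v_i-a|-r_{k+1}\bigr|\le1$, and a point $b\in a+\ell\Z^d$ nearest to $v_i$
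satisfies $b\in\mathcal S$ and $\bv\in A_k(b)$. Then
$|G_\Omega(\x,\bv)|\le\|G_\Omega\|\tau_k(a)\tau_k(b)$ by \eqref{tau3}. This
proves \eqref{double}.

\smallskip\noindent\emph{Step 2: taking moments.}
For $X\ge0$ and $q>0$ let $[X]_q=(\E X^{1/q})^q$. Then
\[
[XY]_{q+q'}\le[X]_q[Y]_{q'},\qquad
\bigl[\max_{i\le\nu}X_i\bigr]_q\le\nu^q\max_{i\le\nu}[X_i]_q ,
\]
the first bound being H\"older's inequality. If $X$ and $Y$ are independent, then
$[XY]_q=[X]_q[Y]_q$. The Wegner estimate \eqref{W1} gives
$[\,\|G_\Omega\|\,]_2\le C|\Omega|$. Set
\[
q_k=\tfrac n4\log_2L_0+2k,\qquad f_k=\sup_a[\tau_k(a)]_{q_k},\qquad
z_k=\sup_a[Z_k]_{q_k}.
\]
Since $q_{k+1}=q_k+2$, \eqref{double} yields
\[
f_{k+1}\le W_k\max\{f_k^2,z_k\},\qquad W_k=C_1r_k^{2nd}\,2^{(k+5)dq_k},
\]
with a constant $C_1\ge1$. If $q_0\ge8$, then
$(k+6)q_{k+1}\le\frac32(k+5)q_k$. Hence $W_{k+1}\le W_k^{3/2}$ for large $L_0$,
and $F_k=W_k^2f_k$ satisfies
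\begin{equation}\label{rec}
F_{k+1}\le\max\{F_k^2,\ W_k^4z_k\}.
\end{equation}

\smallskip\noindent\emph{Step 3: solving the recursion.}
The set $A_0(a)$ lies in the core of $B_0(a)=\La_{L_0}(\bar a)$. If this box is
suitable, then $\tau_0(a)\le CL_0^{-7nd}$ by \eqref{tau1}. In any case
$\tau_0(a)\le1$. We chose $q_0$ so that $L_0^{-7nd/q_0}=p_0$. Thus
\eqref{startdiag} gives
\[
f_0\le(p_0+C^{1/q_0}p_0)^{q_0}\le C\,2^{q_0}L_0^{-7nd}=CL_0^{n/4-7nd}.
\]
Since $W_0^2\le C_1^2L_0^{13nd/2}$, we get $F_0\le CL_0^{-nd/4}\le e^{-1}$ for
large $L_0$.

Next, $2^{k-1}L_0\le r_k\le2^kL_0$. So $q_k$ is comparable to $\log r_k$ and
$\log W_k\le C\log^2r_k$, uniformly in $k$ and in large $L_0$. As $Z_k\le1$ is
negligible, $\E Z_k^{1/q_k}\le2e^{-cr_k/q_k}$, that is,
$z_k\le2^{q_k}e^{-cr_k}$. For large $L_0$ it follows that
\[
W_k^4z_k\le e^{-cr_k/2}\le\exp(-2^{k+1})\quad\text{for all }k.
\]
Now \eqref{rec} gives $f_k\le F_k\le\exp(-2^k)\le e^{-r_k/L_0}$ for all $k$. By
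Chebyshev's inequality,
\[
\P\{\tau_k(a)>e^{-r_k/(2L_0)}\}\le e^{-r_k/(2L_0q_k)} .
\]
Hence, with $L_0$ now fixed, $\tau_k(a)$ is negligible on the scale $r_k$.

\smallskip\noindent\emph{Step 4: arbitrary boxes.}
Let $\La$ be a $\sharp$-box of large side $L$, and choose $k$ with
$8r_k\le L<8r_{k+1}$. Let $\x$ be in the core and $\bv\in\partial_-\La$. By
\eqref{core}, $Q_{2r_k}(\x)\subset\La\setminus\{\bv\}$. If $\diam\x\le r_k/6$,
then $\x\in A_k(x_1)$ and $B_k(x_1)\subset Q_{2r_k}(\x)$, so \eqref{tau2} gives
$|G_\La(\x,\bv)|\le\|G_\La\|\tau_k(x_1)$. Otherwise it gives
$|G_\La(\x,\bv)|\le\|G_\La\|\tau(\x,Q_{r_k/(24n)}(\x))$, and
Lemma~\ref{L:split} applies. Both bounds are negligible, and therefore so is
$\Gamma_\La(E)$.
\end{proof}

\subsection{The bottom of the spectrum}

A crude form of the Lifshitz tail argument shows that the induction can always
be started.

\begin{lemma}\label{L:bottom}
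For every $n$ there is $E_n>0$ such that $\Loc_n((-\infty,E_n])$ holds.
\end{lemma}

\begin{proof}
By Proposition~\ref{P:scale} and induction on $n$, it suffices to verify
\eqref{startdiag} for all large $L_0=L$, with $I=(-\infty,\gamma]$ and
$\gamma=L^{-1/2}$.

Let $\La=\La_L(\bar a)$, and let $\La'\subset\Z^d$ be the one-particle box with
the same side, centered at $a$. Tile $\Z^d$ by cubes of side
$s=\lceil\log^2L\rceil$. With probability at least $1-CL^d2^{-s}$, each tile that
meets $\La'$ contains a site $u$ with $\omega_u\ge1/(2\|\rho\|_\infty)$. Let
$\varphi\in\ell^2(\La')$. Joining a site $x$ of such a tile to $u$ by a shortest
path, we find
\[
|\varphi(x)|^2\le2|\varphi(u)|^2
+2ds\sum_{\text{edges $yy'$ of the tile}}|\varphi(y)-\varphi(y')|^2 .
\]
Summing over $x$ gives
$\|\varphi\|^2\le Cs^{d+1}\langle\varphi,H^{(1)}\varphi\rangle$. For large $L$ it
follows that $H_\La\ge H^{(1)}_{\La'}\otimes1\ge2\gamma$. For $E\le\gamma$, expand
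$G_\La(E)=\sum_{j\ge0}(K-E)^{-j-1}(K-H_\La)^j$. By \eqref{core}, only terms with
$j>L/4$ contribute to $\Gamma_\La(E)$. Hence
$\Gamma_\La(E)\le\gamma^{-1}(1-\gamma/K)^{L/4}\le L^{-8nd}$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{T:MSA}}

Let $\cL_n$ be given by Proposition~\ref{P:scale} with $E_*=E^{(n)}$ if the
assumption on fewer particles holds there, and let $\cL_n=1$ otherwise. Put
$\cL=\max_{n\le N}\cL_n$. Condition \eqref{start} implies \eqref{startdiag}, so
induction on $n$ gives $\Loc_n((-\infty,E^{(n)}])$ for $n\le N$. Let $m$ be the
constant in the definition of this property.

It remains to pass from fixed energies to an interval. Let $\La$ and $\La'$ be
the two boxes in \eqref{twobox}, and let $D\le CL^{nd}$ be the larger of their
cardinalities. Set
\[
\delta=e^{-mL/(2\log L)},\qquad h=\frac{\delta}{8D^3},\qquad
\mathcal G=h\Z\cap[E_0-2,E_0].
\]
By \eqref{W2} and a union bound over $\mathcal G$, outside an event of
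probability $CD^3\delta$ we have
\[
\dist(\sigma(H_\La),\sigma(H_{\La'}))>2\delta,\qquad
\Gamma_\La(\lambda),\ \Gamma_{\La'}(\lambda)\le e^{-mL}
\quad\text{for all }\lambda\in\mathcal G .
\]
Assume this, and let $E\in[E_0-1,E_0]$. One of the two boxes, say $\La$,
satisfies $\dist(E,\sigma(H_\La))>\delta$. For $\x$ in its core and
$\bv\in\partial_-\La$,
\[
P(\lambda)=G_\La(\x,\bv;\lambda)\,\frac{\det(H_\La-\lambda)}{\det(H_\La-E)}
\]
is a real polynomial of degree less than $D$, by Cramer's rule. On
$J=[E-\delta/(2D),E]$ the ratio of determinants has modulus at most
$(1+1/(2D))^D\le2$. So $|P|\le2e^{-mL}$ on $\mathcal G\cap J$. Markov's
inequality \cite[Chapter 3]{Ch} for polynomials of degree at most $D$ states that
\[
\max_J|P'|\le\frac{2D^2}{|J|}\max_J|P|=\frac1{2h}\max_J|P| .
\]
Every point of $J$ is within $h$ of $\mathcal G\cap J$, so
$\max_J|P|\le2e^{-mL}+\frac12\max_J|P|$. Therefore
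$|G_\La(\x,\bv;E)|=|P(E)|\le4e^{-mL}$, and $\La$ is $(m,E)$-regular if $L$ is
large. This proves \eqref{twobox}, with $m/3$ in place of $m$. \qed

\section{Dynamical localization and the proof of Theorem \ref{T:main}}\label{S:dyn}

\begin{proposition}\label{P:dyn}
Let $I$ be an open interval, $m>0$ and $0<\zeta<1$. Suppose that for all large
$L$ and all $\ba,\bb$ with $\dist_H(\ba,\bb)>L$, the event in \eqref{twobox},
with $I$ in place of $[E_0-1,E_0]$, has probability at most $e^{-L^\zeta}$. Then
\begin{equation}\label{kernel}
\E\sup_{f\in C_c(I),\,|f|\le1}|\langle\delta_\x,f(H)\delta_\y\rangle|
\le Ce^{-\dist_H(\x,\y)^\zeta}\quad\text{for all }\x,\y\in\Z^{nd},
\end{equation}
and $I\subset\Sigma^{(n)}_{\rm SI}$.
\end{proposition}

\begin{proof}
The supremum is at most $1$, so we may assume that $L=\dist_H(\x,\y)-1$ is large.
Let $\La$ and $\La'$ be the $H$-boxes of side $L$ centered at $\x$ and $\y$.
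Outside an event of probability $e^{-L^\zeta}$, for each $E\in I$ one of them is
$(m,E)$-regular. Take a finite $\Omega\supset\La^+\cup(\La')^+$ and an orthonormal
eigenbasis $(\psi_j)$ of $H_\Omega$, with eigenvalues $\lambda_j$. If $\La$ is
$(m,\lambda_j)$-regular, the identity
$\chi_\La\psi_j=G_\La(\lambda_j)(H_\La-\lambda_j)\chi_\La\psi_j$ gives
\[
|\psi_j(\x)|\le2nd\,e^{-mL/2}\sum_{\bv\in\partial_+\La}|\psi_j(\bv)| .
\]
The same holds for $\La'$ and $\y$. Since $\sum_j|\psi_j(\bv)\psi_j(\bv')|\le1$
for all $\bv,\bv'$, we obtain
\[
|\langle\delta_\x,f(H_\Omega)\delta_\y\rangle|
\le\sum_{\lambda_j\in I}|\psi_j(\x)\psi_j(\y)|\le CL^{nd}e^{-mL/2}.
\]
As $\Omega\uparrow\Z^{nd}$, $f(H_\Omega)\to f(H)$ strongly, and \eqref{kernel}
follows. Now take $f(\lambda)=e^{-it\lambda}g(\lambda)/\|g\|_\infty$. There are
at most $Cr^{nd}$ configurations within Hausdorff distance $r\ge1$ of $\y$, so
summing \eqref{kernel} over $\x$ with the weight
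$\langle\dist_H(\x,\y)\rangle^p$ gives \eqref{SI}.
\end{proof}

\begin{lemma}\label{L:SITT}
$\Sigma^{(n)}_{\rm SI}\subset\Sigma^{(n,\sharp)}_{\rm TT}$ for every $\sharp$.
\end{lemma}

\begin{proof}
For $\sharp=H$, which is the symmetrized case when $n=2$, this is immediate from
\eqref{SI}. For the other distances it suffices to treat $\sharp=\infty$. Let $g$
be as in \eqref{SI}, $\psi_t=e^{-itH}g(H)\delta_\y$, and $L$ large. Choose
$r\in[L/2,L]$ at distance at least $cL$ from the $n^2$ numbers $|y_i-y_j|$, and
let $Q=Q_r(\y)$. Each $\bv\in\partial Q$ has a particle with
$\bigl||v_i-y_i|-r\bigr|\le1$, so $\dist_H(\bv,\y)\ge cL-1$. By \eqref{SI},
$\E\|\chi_{\partial Q}\psi_t\|^2\le C_jL^{-j}$ for every $j$. Moreover,
\[
\tfrac{d}{dt}\|(1-\chi_Q)\psi_t\|^2=-\langle\psi_t,i[H,\chi_Q]\psi_t\rangle
\le C\|\chi_{\partial Q}\psi_t\|^2 .
\]
Using \eqref{jackson} at $t=0$, we get
$\E\sum_{|\x-\y|>L}|\psi_t(\x)|^2\le C_j\min\{1,(1+t)L^{-j}\}$ for $t\ge0$. Hence
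$\cM^{(n,\infty)}(p,g,T)\le C_{j,p}(1+T)^{p/j}$ for every $j>p$, and
$\beta_{n,\infty}(p,g)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $E_{\rm loc}$ be the supremum of the energies $E$ such that
$\Loc_n((-\infty,E])$ holds for all $n\le N$. By Lemma~\ref{L:bottom},
$E_{\rm loc}>0$. We show that
\[
E_{\rm loc}\le E_{\rm MSA}\le E_{\rm SI}\le E_{\rm TT}\le E_{\rm loc}.
\]
If $0<E^{(N)}<\dots<E^{(1)}<E_{\rm loc}$, then \eqref{start} holds for all large
$L_0$, whatever the values of $\theta$ and $p_0>0$. This gives the first
inequality. The second follows from Theorem~\ref{T:MSA} and
Proposition~\ref{P:dyn}, and the third from Lemma~\ref{L:SITT}.

For the last one, let $E_*<E_{\rm TT}$ and $n\le N$, and assume inductively
$\Loc_j((-\infty,E_*])$ for all $j<n$. Fix $p$ as in Theorem~\ref{T:transport},
with $\theta=8nd$ and $\alpha=1$. If $E\in[0,E_*]$, then
$\beta_{n,\sharp}(E)=0$. So there is $g\in C^\infty_{c,+}(\R)$, equal to $1$ near
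$E$, with $\beta_{n,\sharp}(p,g)<1/p$, and \eqref{slow} holds for this $g$.
Theorem~\ref{T:transport} then gives \eqref{startdiag} at arbitrarily large
scales on a neighborhood $I_E$ of $E$. By Proposition~\ref{P:scale}, $\Loc_n$
holds on $I_E\cap(-\infty,E_*]$. Finitely many of these sets cover $[0,E_*]$, and
Lemma~\ref{L:bottom} covers the negative energies. Thus $\Loc_n((-\infty,E_*])$
holds for every $n\le N$, and $E_*\le E_{\rm loc}$.
\end{proof}

\appendix

\section{Wegner estimates}\label{A:W}

The following estimates are known \cite{W,Ki,CS1,KlN}. We include Wegner's
argument for completeness.

\begin{lemma}
For every finite $B\subset\Z^{nd}$, $E\in\R$ and $t>0$,
\begin{equation}\label{W1}
\P\{\|G_B(E)\|\ge t\}\le2n\|\rho\|_\infty|B|/t .
\end{equation}
If $\La=\La^{(n)}_{H;L}(\ba)$ and $\La'=\La^{(n)}_{H;L}(\bb)$ with
$\dist_H(\ba,\bb)>L$, then for $\eps>0$
\begin{equation}\label{W2}
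\P\{\dist(\sigma(H_\La),\sigma(H_{\La'}))\le\eps\}
\le2n\|\rho\|_\infty|\La||\La'|\eps .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi\subset\Z^d$ be a finite set in which every configuration of $B$ has a
particle. Let $\E_\Pi$ denote the average over $(\omega_u)_{u\in\Pi}$. We claim
that, for every interval $J$,
\begin{equation}\label{W0}
\E_\Pi\tr\chi_J(H_B)\le n\|\rho\|_\infty|B||J| .
\end{equation}
Let $\mathcal N_u$ act on $\ell^2(B)$ as multiplication by the number of
particles at $u$. Then $\sum_{u\in\Pi}\mathcal N_u\ge1$ and
$\sum_u\rank\mathcal N_u\le n|B|$. As a function of $s=\omega_u$, $H_B$ has the
form $A+s\mathcal N_u$. By Rellich's theorem \cite[Section II.6]{Ka}, its
eigenvalues $\lambda_j(s)$ and orthonormal eigenvectors $\psi_j(s)$ can be chosen
analytic in $s$, and $\lambda_j'=\langle\psi_j,\mathcal N_u\psi_j\rangle\ge0$.
Hence
\begin{align*}
\int_0^{M_+}\tr\bigl(\mathcal N_u\chi_J(H_B)\bigr)\,ds
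&=\sum_j\int_0^{M_+}\lambda_j'\,\chi_J(\lambda_j)\,ds\\
&=\int_J\#\{j:\lambda_j(0)\le\lambda<\lambda_j(M_+)\}\,d\lambda
\le|J|\rank\mathcal N_u ,
\end{align*}
because a perturbation changes the eigenvalue counting function by at most its
rank. Multiplying by $\|\rho\|_\infty$ and summing over $u\in\Pi$ gives
\eqref{W0}, and \eqref{W1} follows.

For \eqref{W2} we may assume, by symmetry, that some $a_i$ satisfies
$|a_i-b_j|>L$ for all $j$. Let $\Pi=\{u\in\Z^d:|u-a_i|\le L/2\}$. Every
configuration in $\La$ has a particle in $\Pi$, and no configuration in $\La'$
has one. So $H_{\La'}$ does not depend on $(\omega_u)_{u\in\Pi}$, and we can
apply \eqref{W0} with $B=\La$ and $J=[\mu-\eps,\mu+\eps]$ for each eigenvalue
$\mu$ of $H_{\La'}$.
\end{proof}

\end{document}
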